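\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\lead}[1]{\medskip\noindent{\bf #1}}

\title{\large\bf A short proof that triangle-free planar graphs are $(15m,4m)$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(a,b)$-choosable if, whenever each vertex is given a list of $a$
colors, one can select $b$ colors from each list so that adjacent vertices share
no selected color. Hu and Xu proved that triangle-free planar graphs are
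$(15m,4m)$-choosable for all $m\ge1$, answering a question of Jiang and Zhu.
We give a short, self-contained proof that uses one recoloring lemma and two
discharging rules. It works for every pair $(a,b)$ with $a/b\ge 15/4$, and so
also gives the upper bound $15/4$ on the strong fractional choice number of
these graphs.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Let $a$ and $b$ be positive
integers. An \emph{$a$-list assignment} $L$ of a graph $G$ gives each vertex $v$
a set $L(v)$ of $a$ colors. An \emph{$(L,b)$-coloring} selects a $b$-element set
$\phi(v)\subseteq L(v)$ for each $v$, with disjoint sets on adjacent vertices.
Following Erd\H{o}s, Rubin and Taylor~\cite{ERT}, we call $G$
\emph{$(a,b)$-choosable} if it has an $(L,b)$-coloring for every $a$-list
assignment $L$.

By a theorem of Alon, Tuza and Voigt~\cite{ATV}, the infimum of the ratios $a/b$
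for which $G$ is $(a,b)$-choosable equals the fractional chromatic number of
$G$. However, choosability depends on more than the ratio: Dvo\v{r}\'ak, Hu and
Sereni~\cite{DHS} found a graph that is $(4,1)$-choosable but not
$(8,2)$-choosable. The \emph{strong fractional choice number} of
Zhu~\cite{Zhu} takes all pairs into account:
\[
ch_f^s(G)=\inf\{r: G\text{ is $(a,b)$-choosable whenever }a/b\ge r\}.
\]
For a class of graphs, one takes the supremum over its members. Gu and
Xu~\cite{GX}, and independently Hu and Li~\cite{HL}, recently showed that this
parameter can exceed the choice number.

Let $\mathcal P_3$ be the class of triangle-free planar graphs. Its members are
$3$-colorable by Gr\"otzsch's theorem~\cite{Gro}, although Voigt~\cite{Voigt}
showed that they need not be $(3,1)$-choosable. For each $m\ge1$, Jiang and
Zhu~\cite{JZ} constructed a member that is not
$(3m+\lceil m/17\rceil-1,m)$-choosable, and deduced that
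$ch_f^s(\mathcal P_3)\ge 3+\frac1{17}$. Since greedy coloring gives
$(4m,m)$-choosability, they asked whether a single color can be spared.

\begin{question}[\cite{JZ}]
Is there an integer $k\ge1$ for which all graphs in $\mathcal P_3$ are
$(4k-1,k)$-choosable?
\end{question}

Hu and Xu~\cite{HX} answered this by proving that all graphs in $\mathcal P_3$
are $(15m,4m)$-choosable for every $m\ge1$. We give a simpler proof of their
theorem, in a form that does not require $b$ to be a multiple of $4$.

\begin{theorem}\label{main}
If $a$ and $b$ are positive integers with $a/b\ge15/4$, then every triangle-free
planar graph is $(a,b)$-choosable. In particular, these graphs are
$(15m,4m)$-choosable for all $m\ge1$, and
$3+\frac1{17}\le ch_f^s(\mathcal P_3)\le 3+\frac34$.
\end{theorem}

The lower bound here is that of~\cite{JZ}. For the upper bound we use no result
of~\cite{HX}, but we follow its plan of reducibility and discharging, and we
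borrow two of its ideas. The first is to use a coloring of a smaller graph to
precolor part of a configuration~\cite[Section~2.2]{HX}. The second is to save
colors for a vertex by giving its neighbors colors that are repeated or absent
from its list~\cite[Section~2.3]{HX}, a device familiar from proofs of Brooks'
theorem and its list version~\cite{Lov,ERT}. Several of our configurations also
appear in~\cite{HX}.

The proof in~\cite{HX} has twenty-five structural claims and five discharging
rules, one of which lists thirty-five kinds of faces. Two changes shorten it.
First, the saving that a vertex needs can always be secured by fixing at most
$b/4$ colors. This leads to a lemma that tests reducibility by counting
neighbors, and three claims derived from it suffice. Second, each vertex of
degree $3$ takes charge from the nearest vertices of degree at least $5$ along
its $4$-faces. Vertices and faces of degree $4$ then neither send nor receive
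charge, and what remains is to count short paths.

Section~\ref{sec-pre} contains the recoloring lemma, and Section~\ref{sec-red}
applies it to a smallest counterexample. Section~\ref{sec-dis} completes the
proof of Theorem~\ref{main} by discharging.

\section{Preliminaries}\label{sec-pre}

We write $N(x)$ for the neighborhood of a vertex $x$ and $d(x)$ for its degree.
A \emph{$k$-vertex} or \emph{$k$-neighbor} is a vertex or neighbor of degree
$k$. Fix $b\ge1$ and put
\[
s=\lfloor b/4\rfloor,\qquad a=4b-s=\lceil 15b/4\rceil .
\]
It suffices to prove Theorem~\ref{main} for this $a$. Suppose that it fails.
From now on, $G$ is a counterexample with the fewest vertices, and $L$ is an
$a$-list assignment for which $G$ has no $(L,b)$-coloring. Then $G$ is
connected. Its minimum degree is at least $3$, because $a\ge3b$ and so a vertex
of degree at most $2$ could be colored last.

A \emph{partial coloring} assigns to each vertex $x$ a set
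$\psi(x)\subseteq L(x)$ of at most $b$ colors, with disjoint sets on adjacent
vertices.

\subsection{Layerings and certificates}

We shall recolor a small set of vertices in three rounds.

\begin{definition}
Let $X_0,X_1,X_2$ be disjoint subsets of $V(G)$ such that both $X_1$ and
$X_0\cup X_2$ are independent. Let $X$ be their union, and put $X_3=\emptyset$.
The \emph{children} of $x\in X_i$ are its neighbors in $X_{i+1}$. All its other
neighbors, including those outside $X$, are its \emph{parents}. Let
$t(x)=|N(x)\setminus X|$. We call $(X_0,X_1,X_2)$ a \emph{layering} if
\begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=3em]
\item\label{L1} $|X_1|\le4$ and $|X_2|\le4$;
\item\label{L2} $4t(x)+|X_2|\le11$ for every $x\in X_0$;
\item\label{L3} every vertex of $X_1\cup X_2$ has at most three parents.
\end{enumerate}
A vertex of $X$ with exactly three parents is \emph{tight}.
\end{definition}

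By~\ref{L2}, no vertex of $X_0$ is tight. The parents of a tight vertex $x$ may
use $3b$ colors of $L(x)$, whereas $x$ can afford to lose only $a-b=3b-s$. If
$A$ assigns a set of colors to each parent of $x$, define the \emph{saving}
\[
\sigma_x(A)=\sum_{p}|A(p)|-\Bigl|L(x)\cap\bigcup_{p}A(p)\Bigr|,
\]
where $p$ runs over the parents of $x$. Thus $x$ needs a saving of $s$.

\begin{observation}\label{obs-cert}
If $\sigma_x(A)\ge s$, then there is a set $S$ of at most $s$ colors such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{c1} $\sigma_x(B)\ge s$ whenever $B(p)\supseteq A(p)\cap S$ for all
parents $p$ of $x$;
\item\label{c2} each color in $S\cap L(x)$ lies in $A(p)$ for at least two
parents $p$ of $x$.
\end{enumerate}
\end{observation}

\begin{proof}
A color that lies in exactly $j$ of the sets $A(p)$ contributes
$\max\{j-1,0\}$ to $\sigma_x(A)$ if it belongs to $L(x)$, and contributes $j$
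otherwise. These contributions are nonnegative integers and are nondecreasing in
$j$. Let $S$ consist of $s$ colors with positive contribution, or of all such
colors if there are fewer than $s$.
\end{proof}

We call $S$ a \emph{certificate for $x$ in $A$}.

\subsection{The recoloring lemma}

Given a layering and a vertex $p\in X$, let $n(p)$ be the number of tight
vertices other than $p$ that have a parent in $N(p)\cap X$. Clearly
\begin{equation}\label{eq-n}
n(p)\le|X_2|\ \text{ if }p\in X_0,\qquad
n(p)\le|X_1|-1\ \text{ if }p\in X_1 .
\end{equation}
Put
\[
\rho(p)=15-4t(p)-n(p).
\]
In units of $b/4$, this estimates how many colors remain available at $p$ once
the colors outside $X$ and the certificates have been fixed.

\begin{lemma}\label{key}
Let $(X_0,X_1,X_2)$ be a layering, and let $v\in X$ be a $3$-vertex with no
children. Assume that $v\in X_1$ or $|X_0|=1$. Then $\rho(p)\le7$ for every
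$p\in N(v)\cap X$, and $\rho(p)+\rho(q)\le11$ for all distinct
$p,q\in N(v)\cap X$.
\end{lemma}

\begin{proof}
Suppose that one of these inequalities fails. By minimality, $G-v$ has an
$(L,b)$-coloring $\phi$. We turn it into an $(L,b)$-coloring of $G$ in three
steps. Note that $v$ is tight and is not a parent of any vertex.

\lead{Step 1. Certificates for the tight vertices other than $v$.}
If $x\ne v$ is tight, then its parents avoid the $b$ colors of $\phi(x)$, so
$\sigma_x(\phi)\ge3b-(a-b)=s$. Choose a certificate $S_x$ for $x$ in $\phi$.
Define a partial coloring $\psi$ by setting $\psi=\phi$ outside $X$,
$\psi(v)=\emptyset$, and
\[
\psi(q)=\phi(q)\cap\bigcup\{S_x: x\ne v\text{ is a tight child of }q\}
\qquad\text{for }q\in X\setminus\{v\}.
\]
Then $\sigma_x(\psi)\ge s$ for every tight $x\ne v$.

\lead{Step 2. A certificate for $v$.}
For $p\in N(v)$, let
\[
A(p)=\begin{cases}
L(p)\setminus\bigcup_{q\in N(p)}\psi(q)&\text{if }p\in X,\\
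\phi(p)&\text{if }p\notin X.
\end{cases}
\]
In both cases $A(p)\supseteq\phi(p)$, so $|A(p)|\ge b$. For $p\in N(v)\cap X$ we
also have
\begin{equation}\label{eq-A}
|A(p)|\ge a-t(p)\,b-n(p)\,s\ge\rho(p)\,b/4 .
\end{equation}
To see this, note that the neighbors of $p$ outside $X$ remove at most $t(p)b$
colors from $L(p)$. A color on a neighbor $q\in X$ lies in $S_x$ for some tight
child $x$ of $q$, and the children $x\ne p$ account for at most $n(p)s$ colors
in total. If $x=p$, then $p\in X_1$ and $v\in X_2$, so $X_0=\{q\}$. By
Observation~\ref{obs-cert}\ref{c2}, every color of $S_p\cap L(p)$ then appears
on a parent of $p$ outside $X$, and has already been counted. This
proves~\eqref{eq-A}.

By our supposition and~\eqref{eq-A}, one of the three sets $A(p)$ has size at
least $2b$, or two of them have total size at least $3b$. Hence
$\sigma_v(A)\ge4b-a=s$. Choose a certificate $S_v$ for $v$ in $A$, and add
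$A(p)\cap S_v$ to $\psi(p)$ for each $p\in N(v)$. This changes nothing outside
$X$. It creates no conflict, by the definition of $A$ and because $N(v)$ is
independent. For each $q\in X$, the set $\psi(q)$ is covered by the
certificates of the tight children of $q$, so $|\psi(q)|\le4s\le b$
by~\ref{L1}. Thus $\psi$ is still a partial coloring. Now $\sigma_x(\psi)\ge s$
for \emph{every} tight vertex $x$, and by Observation~\ref{obs-cert}\ref{c1}
this stays true when more colors are added.

\lead{Step 3. Greedy completion.}
Go through $X_0$, then $X_1$, then $X_2$, enlarging each set $\psi(x)$ to $b$
colors. This is possible if, when $x$ is reached, its neighbors use at most
$a-b$ colors of $L(x)$.

If $x\in X_0$, then the colors on its children all lie in certificates of
vertices of $X_2$. By~\ref{L2}, its neighbors use at most
$t(x)b+|X_2|s\le11b/4\le a-b$ colors. If $x\in X_1\cup X_2$, then its children
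have no colors yet. Its parents use at most $3b-s=a-b$ colors of $L(x)$ if $x$
is tight, and at most $2b$ colors otherwise, by~\ref{L3}. We obtain an
$(L,b)$-coloring of $G$, a contradiction.
\end{proof}

\section{Reducible configurations}\label{sec-red}

Call a vertex \emph{small} if its degree is $3$ or $4$, and \emph{big}
otherwise. A \emph{$(d_1,\dots,d_k)$-path} is a path whose vertices have degrees
$d_1,\dots,d_k$ in this order; the same notation is used for cycles and faces.
In checking layerings, we use without comment the bounds~\eqref{eq-n} and the
fact that every neighborhood in $G$ is independent.

\begin{claim}\label{cl-cycle}
Let $uvwy$ be a $4$-cycle in which $d(v)=3$, the vertices $w$ and $y$ are small,
and $d(u)+d(y)\le10$. Then $u$ is big, and at most $d(u)-5$ of its $3$-neighbors
lie outside the cycle.
\end{claim}

\begin{proof}
Otherwise there is a set $Y$ of $3$-neighbors of $u$ outside the cycle with
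$|Y|=\max\{d(u)-4,0\}$. Consider $(\{y\},\{u,w\},Y\cup\{v\})$. Here
$|X_2|\le7-d(y)\le4$ and $t(y)=d(y)-2$, so $4t(y)+|X_2|\le3d(y)-1\le11$. Each of
$u$ and $w$ has at most three parents, one of which is $y$. Hence this is a
layering, and $\rho(u),\rho(w)\ge15-8-1=6$, contrary to Lemma~\ref{key}.
\end{proof}

For a vertex $u$ and a set $Z$ of vertices, put
\[
W(u,Z)=\{x\in N(u): |N(x)\setminus Z|\le3\}.
\]
This set contains all $3$-neighbors of $u$, and all $4$-neighbors of $u$ that
have a neighbor in $Z$.

\begin{claim}\label{cl-star}
Let $u$ be a vertex, and let $Z\subseteq V(G)\setminus\{u\}$ be a set of at most
three $3$-vertices such that $Z\cup\{u\}$ is independent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{s1} If $d(u)\le6$ and some $p\in N(u)$ has at most two neighbors
outside $Z$, then $|W(u,Z)|\le d(u)-3$.
\item\label{s2} If $d(u)\le5$ and $u$ has a $3$-neighbor $v$, then
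$|W(u,Z)|\le d(u)-2$.
\item\label{s3} If $d(u)\in\{5,6\}$, $|Z|\le2$, and there is a
$(d(u),3,4,3)$-cycle $uvwy$, then $|W(u,Z)|\le d(u)-3$.
\end{enumerate}
\end{claim}

\begin{proof}
In each part we assume that the bound fails and contradict Lemma~\ref{key}.

\ref{s1} Choose $M\subseteq W(u,Z)$ with $p\in M$ and $|M|=d(u)-2$. Then
$(\{u\},M,Z)$ is a layering with $t(u)=2$ and $t(p)\le1$. Since $d(p)\ge3$, the
vertex $p$ has a neighbor $v\in Z$. But $\rho(p)\ge15-4-3=8$.

\ref{s2} By~\ref{s1}, $v$ has no neighbor in $Z$. Choose $M\subseteq W(u,Z)$
with $v\in M$ and $|M|=d(u)-1$. Then $(\{u\},M,Z)$ is a layering in which $v$
has no children and $t(u)=1$. But $\rho(u)\ge15-4-3=8$.

\ref{s3} By~\ref{s1}, neither $v$ nor $y$ has a neighbor in $Z$. Nor does $w$,
since~\ref{s2}, applied to $w$ and the empty set, shows that $v$ and $y$ are its
only $3$-neighbors. Choose $M\subseteq W(u,Z)$ with $v,y\in M$ and
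$|M|=d(u)-2$. Then $(\{u,w\},M,Z)$ is a layering in which $v$ and $y$ have no
children, and $\rho(u)\ge15-8-2=5$. If $N(w)\cap M=\{v,y\}$, then $t(w)=2$ and
$n(w)=0$, so $\rho(w)=7$. Otherwise $\rho(w)\ge15-4-2=9$. Either way,
$\rho(u)+\rho(w)\ge12$.
\end{proof}

\begin{claim}\label{cl-path}
A path with at most five vertices, all of them small, contains at most two
$3$-vertices.
\end{claim}

\begin{proof}
Otherwise $G$ has a path $x_1x_2\cdots$ whose degrees are
\[
(3,3,3),\qquad(3,3,4,3),\qquad(3,3,4,4,3)\qquad\text{or}\qquad(3,4,3,4,3).
\]
The first is excluded by Claim~\ref{cl-star}\ref{s2} with $u=x_2$ and
$Z=\emptyset$, and the second by Claim~\ref{cl-star}\ref{s1} with $u=x_3$ and
$Z=\{x_1\}$. In the last two cases $x_1x_5$ is not an edge, as it would create a
path of one of the first two kinds. So the third is excluded by
Claim~\ref{cl-star}\ref{s1} with $u=x_3$ and $Z=\{x_1,x_5\}$. In the fourth
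case, $(\{x_2,x_4\},\{x_1,x_3,x_5\},\emptyset)$ is a layering with
$\rho(x_2),\rho(x_4)\ge7$, contrary to Lemma~\ref{key} with $v=x_3$.
\end{proof}

\section{Discharging}\label{sec-dis}

Fix a plane embedding of $G$, with face set $F(G)$, and let $d(f)$ be the length
of the boundary walk of a face $f$. Since $G$ has minimum degree at least $3$,
any three consecutive vertices of a boundary walk are distinct. Hence every face
has length at least $4$, and every $4$-face is bounded by a cycle. Give each
$z\in V(G)\cup F(G)$ the charge $c(z)=6d(z)-24$. Euler's formula yields
\begin{equation}\label{eq-euler}
\sum_{z\in V(G)\cup F(G)}c(z)=24\bigl(|E(G)|-|V(G)|-|F(G)|\bigr)=-48 .
\end{equation}

\lead{Discharging Rules.}
\begin{enumerate}[label=\textbf{R\arabic*},ref=R\arabic*,leftmargin=*]
\item\label{R1} A face of length at least $5$ sends $2$ to each $3$-vertex, once
for each occurrence of that vertex on its boundary walk.
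\item\label{R2} Let $v$ be a $3$-vertex on a $4$-face $f$. In each of the two
directions, walk from $v$ along $f$ until a big vertex is reached. That vertex
sends $1$ to $v$.
\end{enumerate}

By Claim~\ref{cl-cycle}, a $4$-cycle through a $3$-vertex always contains a big
vertex, so \ref{R2} is well defined. The two walks may end at the same vertex,
which then pays twice. We write $c^*$ for the final charge.

\subsection{Final charges of the faces}

\begin{lemma}\label{lem-face}
Every face $f$ satisfies $c^*(f)\ge0$.
\end{lemma}

\begin{proof}
A $4$-face keeps its charge $0$. A $5$-face has no three consecutive
$3$-vertices by Claim~\ref{cl-path}, so it pays at most three times and
$c^*(f)\ge6-6=0$. If $d(f)\ge6$, then $c^*(f)\ge6d(f)-24-2d(f)\ge0$.
\end{proof}

\subsection{Final charges of the vertices}

\begin{lemma}\label{lem-small}
Every small vertex $u$ satisfies $c^*(u)=0$.
\end{lemma}

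\begin{proof}
A $4$-vertex keeps its charge $0$. A $3$-vertex starts with $-6$ and receives
$2$ for each of its three incidences with faces.
\end{proof}

For the rest of this subsection, $u$ is a big vertex. A \emph{route} consists of
a $4$-face and a path along it from a $3$-vertex to $u$ on which $u$ is the only
big vertex. The vertex $u$ pays exactly $1$ for each route, so we must show that
there are at most $6d(u)-24$ routes. A route goes \emph{through} $x\in N(u)$ if
its last edge is $xu$. The \emph{load} of $x$ is the number of routes through
$x$.

If $uxzy$ and $uxz'y'$ are distinct $4$-faces, then $yzxz'y'$ is a path.
Indeed, $z\ne z'$ and $y\ne y'$ because $d(x),d(u)\ge3$, and $u$ is adjacent to
$y$ and $y'$ but not to $z$ or $z'$.

\begin{observation}\label{obs-load}
Every $x\in N(u)$ has load at most $3$. If its load is $3$, then $d(x)=3$ and
there is a face $uxzy$ with $d(z)=3$ or $(d(z),d(y))=(4,3)$.
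\end{observation}

\begin{proof}
We may assume that the load is positive, so $x$ is small. Deleting $u$ from the
$4$-faces that contain the edge $ux$ leaves a path with at most five vertices.
Let $P$ be its maximal subpath that contains $x$ and has only small vertices.
Every route through $x$ starts at a $3$-vertex of $P$, and there are at most two
of these by Claim~\ref{cl-path}. Each starts one route through $x$, except that
$x$ itself may start two, one on each face. So the load is at most $3$. Equality
requires $d(x)=3$ and a route of length $2$ or $3$ through $x$, and that route
lies on a face of the stated form.
\end{proof}

Let $T$ be the set of $3$-vertices that are opposite to $u$ on a $4$-face. The
next observation allows us to apply Claim~\ref{cl-star} to subsets of $T$.

\begin{observation}\label{obs-ind}
If $d(u)\in\{5,6\}$ and $c^*(u)<0$, then $T\cup\{u\}$ is independent.
\end{observation}

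\begin{proof}
As $G$ is triangle-free, $u$ has no neighbor in $T$. Suppose that $z_1,z_2\in T$
are adjacent, and let $ux_1z_1y_1$ and $ux_2z_2y_2$ be faces. The set
$Q=\{x_1,y_1,x_2,y_2\}$ has four elements because $G$ is triangle-free, and it
contains no $3$-vertex by Claim~\ref{cl-path}.

We show that the only possible route through $x_1$ is $z_1x_1u$. Since
$d(y_1)\ne3$, any other would lie on a second face $ux_1zy$ and start at $z$ or
$y$. Then $z_2z_1x_1z$ or $z_2z_1x_1zy$ would contradict Claim~\ref{cl-path};
these are paths because $z_2$ is adjacent to neither $x_1$ nor $u$. By symmetry,
each vertex of $Q$ has load at most $1$, and all routes through $Q$ lie on the
two chosen faces.

If $d(u)=6$, there are thus at most $4+2\cdot3=10$ routes, and $c^*(u)>0$. So
$d(u)=5$ and there are at least seven routes. Then every vertex of $Q$ has load
$1$, and hence is small, while the fifth neighbor $x$ has load $3$.
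Observation~\ref{obs-load} gives a face $uxzy$ in which $z$ or $y$ is a
$3$-vertex. As $y\in Q$, we have $d(z)=3$. But then $zyu$ is a route through $Q$
on a third face, a contradiction.
\end{proof}

Call a neighbor of $u$ \emph{light} if it is a $3$-vertex, or a $4$-vertex with
a neighbor in $T$. Let $\ell$ be the number of light neighbors. A
\emph{support} of a set $M$ of light neighbors is a subset of $T$ obtained by
choosing one neighbor in $T$ for each $4$-vertex of $M$. If $Z$ contains a
support of $M$, then $M\subseteq W(u,Z)$.

\subsubsection{Vertices of degree at least $6$}

\begin{lemma}\label{lem-7}
Every vertex $u$ of degree at least $7$ satisfies $c^*(u)\ge0$.
\end{lemma}

\begin{proof}
If $d(u)\ge8$, there are at most $3d(u)\le6d(u)-24$ routes. Suppose that
$d(u)=7$ and there are at least $19$ routes. Then at least five neighbors have
load $3$. They are $3$-vertices, so $u$ lies on no $(7,3,4,3)$-face by
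Claim~\ref{cl-cycle}. By Observation~\ref{obs-load}, each such neighbor $x$
therefore lies on a face $uxzy$ with $d(z)=3$, and $d(y)\ge4$ by
Claim~\ref{cl-path}. This gives five distinct faces, each containing an edge
from $u$ to a vertex of degree at least $4$. But there are at most two such
edges, and each lies on at most two faces.
\end{proof}

\begin{lemma}\label{lem-6}
Every $6$-vertex $u$ satisfies $c^*(u)\ge0$.
\end{lemma}

\begin{proof}
Suppose that there are at least $13$ routes; then Observation~\ref{obs-ind}
applies. If a face $uxzy$ carries a route, then $x$ or $y$ is light. If it
carries more than two, then it has at least two $3$-vertices, and both walks
from one of them end at $u$. In that case $x,z,y$ are all small, so exactly two
of them are $3$-vertices by Claim~\ref{cl-path}, the face carries four routes,
and both $x$ and $y$ are light. Hence each face carries at most two routes per
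light neighbor on it. It follows that $4\ell\ge13$, so $\ell\ge4$.

As $u$ lies on at most six faces, some face $uxzy$ does carry more than two
routes. Let $Z$ be a support of two light neighbors other than $x$ and $y$. If
$d(z)=4$, then $d(x)=d(y)=3$ and $|W(u,Z)|\ge4$, contrary to
Claim~\ref{cl-star}\ref{s3}. If $d(z)=3$, then $|W(u,Z\cup\{z\})|\ge4$ and one
of $x,y$ is a $3$-vertex adjacent to $z$, contrary to
Claim~\ref{cl-star}\ref{s1}.
\end{proof}

\subsubsection{Vertices of degree $5$}

\begin{lemma}\label{lem-5}
Every $5$-vertex $u$ satisfies $c^*(u)\ge0$.
\end{lemma}

\begin{proof}
Suppose that there are at least seven routes; again Observation~\ref{obs-ind}
applies. Let $k$ be the number of $3$-neighbors of $u$. Call a route
\emph{exceptional} if its path is a $(3,4,4,5)$-path. Every route through a
neighbor that is not light is exceptional. If an exceptional route exists, then
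$k=1$ by Claim~\ref{cl-cycle}. Hence there are at most two exceptional routes,
one on each side of the edge joining $u$ to its $3$-neighbor.

\lead{Case 1.} $k=0$.
\medskip

All routes have length $2$ and go through light $4$-vertices, whose loads are at
most $2$. So $\ell\ge4$, and some neighbor $x$ has load $2$. Thus there are two
faces $uxzy$ and $uxz'y'$ with $z,z'\in T$. Since $\ell\ge4$, we may assume that
$y$ is light. Let $Z$ consist of $z$, $z'$ and a support of one light neighbor
other than $x$ and $y$. Then $|W(u,Z)|\ge3$ and $x$ has at most two neighbors
outside $Z$, contrary to Claim~\ref{cl-star}\ref{s1}.

\lead{Case 2.} $k\ge1$ and $\ell\le2$.
\medskip

At most six routes go through light neighbors, so some route is exceptional and
$u$ has a unique $3$-neighbor $v$. The other light neighbor, if there is one,
has load at most $2$. To reach seven routes, $v$ must have load $3$ and there
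must be two exceptional routes. But then both faces containing $uv$ are
$(5,3,4,4)$-faces, contrary to Observation~\ref{obs-load}.

\lead{Case 3.} $k\ge1$ and $\ell\ge3$.
\medskip

Four light neighbors including a $3$-vertex would have a support of size at most
three, contrary to Claim~\ref{cl-star}\ref{s2}. So $\ell=3$, and the set of
light neighbors has a support $Z$ with $|Z|\le3-k\le2$. By
Claim~\ref{cl-star}\ref{s3}, $u$ lies on no $(5,3,4,3)$-face. Applying
Claim~\ref{cl-star}\ref{s1} to $Z\cup\{z\}$ for each $z\in T$, we see that no
$3$-neighbor of $u$ has a neighbor in $T$, and no $4$-neighbor of $u$ has two.

Consequently there are at most $2k$ routes of length $1$ and at most $3-k$ of
length $2$, and every route of length $3$ is exceptional. The total is at most
$k+3\le6$ if $k\in\{2,3\}$, and at most $2+2+2=6$ if $k=1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

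By Lemmas~\ref{lem-face}, \ref{lem-small}, \ref{lem-7}, \ref{lem-6}
and~\ref{lem-5}, no face or vertex of $G$ ends with negative charge. The rules
only move charge, so this contradicts~\eqref{eq-euler}. Hence every
triangle-free planar graph is $(a,b)$-choosable whenever $a/b\ge15/4$. This
includes the pairs $(15m,4m)$, and it gives $ch_f^s(\mathcal P_3)\le15/4$ by
definition. The bound $ch_f^s(\mathcal P_3)\ge3+\frac1{17}$ is
\cite[Theorem~1]{JZ}.\qed

\end{document}
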